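\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\load}{\mathrm{load}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\cp}{\mathrm{cap}}
\newcommand{\dem}{\mathrm{dem}}

\title{A Tight Logarithmic Additive Gap for Bin Packing\\ with Two Size Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hoberg and Rothvoss showed that the Gilmore-Gomory LP for \emph{bin packing} has an additive
integrality gap of $O(\log OPT)$. Rothvoss conjectured that this is tight, since the discrepancy of
three permutations can be logarithmic. The difficulty is to enforce such permutations by item sizes.

We show that two size functions can do this, even if both sort the items in the same order. For
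this problem, known as \emph{ordered vector packing} in dimension two, the additive gap with three
items per bin is $\Theta(\log OPT)$. With four items per bin, an additive error of $\gamma\log OPT$ is
$\mathbf{NP}$-hard to achieve for some constant $\gamma>0$, so the logarithmic rounding algorithm is
optimal. The construction assigns sizes along a binary tree according to the number of right turns.
We do not settle the conjecture for a single size function.
\end{abstract}

\section{Introduction}

In \emph{Bin Packing}, items with sizes in $[0,1]$ have to be distributed over as few unit bins as
possible. The best approximation algorithms for this problem all round the \emph{Gilmore-Gomory LP
relaxation}~\cite{GG61}
\begin{equation}\label{eq:LP}
 \min\{\mathbf 1^T\lambda \mid A\lambda\ge b,\ \lambda\ge \mathbf 0\}.
\end{equation}
The vector $b$ lists the multiplicities of the item types. The columns of $A$ are the
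\emph{patterns}, that is, the multisets of items that fit into one bin. We write $OPT_f$ for the
value of \eqref{eq:LP} and $OPT$ for the optimal number of bins.

Karmarkar and Karp~\cite{KK82} proved that $OPT\le OPT_f+O(\log^2 OPT_f)$. With tools from discrepancy
theory, Rothvoss~\cite{Rot13} lowered the error to $O(\log OPT_f\cdot\log\log OPT_f)$, and Hoberg and
Rothvoss~\cite{HR17} lowered it to $O(\log OPT_f)$. Whether the error can be made constant was a
well-known open problem~\cite{ST97,WS11} until this year, when OpenAI~\cite{OAI26} showed that the gap is
unbounded and that every constant additive error is $\mathbf{NP}$-hard to achieve.
Doron-Arad~\cite{DA26} turned both statements into lower bounds of $\Omega(\log^* OPT)$ for instances
with three items per bin. He asks whether they can be raised to $\Omega(\log OPT)$, and whether the gap
and the hardness are of the same order.

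There is a combinatorial reason to expect a logarithm. If each bin holds three items, then a
fractional solution is a list of triples, and sorting the list by its first, second or third entry
gives three permutations. Eisenbrand, P\'alv\"olgyi and Rothvoss~\cite{EPR13} bounded the gap by the
discrepancy of three permutations, and Newman, Neiman and Nikolov~\cite{NNN12} proved that this
discrepancy can be $\Omega(\log n)$. As both papers explain, this gives a logarithmic lower bound for
algorithms that use only patterns from the support of the fractional solution. It gives no
integrality gap, because sizes that make the intended triples feasible will make many other triples
feasible too. Hoberg and Rothvoss~\cite{HR17} leave open whether the permutations can be realized by
actual sizes, and Rothvoss conjectures there that the gap is $\Theta(\log n)$.

One can ask how far we have to move away from bin packing before such a realization exists. It
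does exist if the feasible patterns may form an arbitrary family that is closed under replacing
an item by a smaller one. This is the \emph{ordered replacement} model of~\cite{EKRS11}, in which the
unwanted patterns can simply be left out. A much smaller step is to allow one more linear constraint.
In an \emph{ordered instance}, item $i$ has a pair of sizes $s_i\in[0,1]^2$, and any two items are
comparable: either $s_i\le s_j$ or $s_j\le s_i$ in both coordinates. A pattern is a vector
$p\in\mathbb Z_{\ge0}^n$ with $\sum_i p_is_i\le(1,1)$, and the LP is again \eqref{eq:LP}. One may think
of weight and volume for goods where the heavier item is always the bulkier one. If the two coordinates
agree, we are back at bin packing.

Caprara, Kellerer and Pferschy~\cite{CKP03} gave an asymptotic PTAS for ordered instances, whereas
none exists for general two-dimensional instances unless $\mathbf P=\mathbf{NP}$~\cite{Woe97,Ray24}.
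To our knowledge, the best additive lower bounds for ordered instances are the $\Omega(\log^* OPT)$
bounds inherited from dimension one.

\subsection{Our contribution}

We show that the second size function already produces the full logarithm. All logarithms are to
base $2$, and $\varepsilon>0$ is any fixed rational number.

\begin{theorem}\label{thm:gap}
For every $N$ that is a power of two, there is an ordered instance with $3N$ items, all of whose sizes
are within $\varepsilon$ of $\frac13$, such that
\[
 OPT_f=N\qquad\text{and}\qquad OPT\ge N+\frac{\log N-3}{180}.
\]
\end{theorem}

The obstacle is not specific to the LP.

\begin{theorem}\label{thm:hard}
There is a constant $\gamma>0$ for which the following is $\mathbf{NP}$-hard. Given an ordered instance
with $4N$ items, all of whose sizes are within $\varepsilon$ of $\frac14$, distinguish $OPT=N$ from
$OPT>N+\gamma\log N$.
\end{theorem}

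Both bounds are tight by the usual linear grouping argument~\cite{KK82,EPR13}, which we recall in
Appendix~A.

\begin{lemma}\label{lem:upper}
Fix $k$. An ordered instance whose sizes all exceed $\frac1{k+1}$ can be packed in polynomial time into
at most $OPT_f+2k\log(2k\cdot OPT_f)$ bins.
\end{lemma}

Hence, for ordered instances with at most $k$ items per bin and any fixed $k\ge4$, the integrality gap
is $\Theta(\log OPT)$, and so is the best additive error in polynomial time unless
$\mathbf P=\mathbf{NP}$. This answers both questions of Doron-Arad for two size functions. For the gap,
$k=3$ is enough. In that case the second size function can even be replaced by a threshold graph of
pairwise conflicts, as we explain at the end of Section~\ref{sec:forcing}.

We want to be clear that this falls short of the conjecture of Rothvoss, which concerns one size
function. Our results improve neither the upper nor the lower bound in that case. They do show that a
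sublogarithmic bound for bin packing cannot follow from the order of the items and the linearity of
the constraints alone. It would have to use that there is only \emph{one} constraint.

Our three permutations are the preorder, the inorder and the postorder of a binary tree. We claim no
novelty for their large discrepancy, which follows from the classical walk down a tree that goes back
to Hoffman (see~\cite{Mat99}). The new ingredient is a choice of sizes under which no feasible triple
does better than the intended ones. We separate item classes by integer scores as in~\cite{DA26}. We
credit to~\cite{OAI26} the idea of deriving hardness from a tree gadget that has to overload one of
two resources.

\section{A 2-constraint packing mechanism}\label{sec:mechanism}

It will be convenient to work with integer weights in place of sizes. A \emph{$k$-table} consists of
$k$ classes with $N$ items each. Every item $i$ has a weight $w_i\in\mathbb Z^2$, and any two items of
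the same class are comparable. A $k$-tuple with one item from each class is \emph{admissible} if its
weights sum to at most $(0,0)$.

\begin{lemma}\label{lem:encoding}
Let $k\in\{3,4\}$, and set $C_3:=45$ and $C_4:=496$. Given a $k$-table, one can compute in polynomial
time an ordered instance on the same items, with all sizes within $\varepsilon$ of $\frac1k$ and larger
than $\frac1{k+1}$, such that
\begin{enumerate}
\item every admissible tuple fits into a bin;
\item in every packing into $N+D$ bins, at least $N-C_kD$ bins are admissible tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the items of class $j<k$ the \emph{score} $\tau_j:=(k+1)^{j-1}$. Give those of class $k$ the score
$\tau_k:=-\tau$, where $\tau:=\tau_1+\dots+\tau_{k-1}$. Suppose that $k$ items, $n_j$ of them from class
$j$, have total score $0$. Then $\sum_{j<k}(n_j-n_k)(k+1)^{j-1}=0$. Since $|n_j-n_k|\le k$, all these
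differences vanish, and there is one item from each class.

Let $\omega\ge1$ bound the absolute values of all weight entries, and let
$\eta:=\min\{\varepsilon,\frac1{k(k+1)}\}/(\tau+1)$. An item $i$ of class $j$ receives the size
\[
 s_i:=\Big(\frac1k+\eta\tau_j\Big)\cdot(1,1)+\frac{\eta}{2k\omega}\cdot w_i .
\]
These sizes lie in the claimed range, so a bin holds at most $k$ items. The instance is ordered,
because items of different classes are compared by their scores. The weights of $k$ items change their
total size by at most $\eta/2$. Hence $k$ items with positive total score do not fit, and $k$ items
with total score $0$ fit if and only if they form an admissible tuple. This proves the first claim.

A packing into $N+D$ bins leaves $kD$ places empty. So at most $kD$ bins have fewer than $k$ items,
and the items in those bins have total score at most $k(k-1)\tau D$. All scores together sum to $0$, and
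no bin with $k$ items has a positive score. Therefore at most $k(k-1)\tau D$ bins with $k$ items have a
negative score. The remaining bins are admissible, and there are at least $N-k^2\tau D=N-C_kD$ of them.
\end{proof}

Now we come to the main mechanism. A \emph{line} has \emph{positions} $0,\dots,G$ and \emph{gaps}
$1,\dots,G$, where gap $g$ lies between positions $g-1$ and $g$. For positions $u\le u'$, the gaps
between them form the set $(u,u']:=\{u+1,\dots,u'\}$, which we take to be empty if $u>u'$. Each gap has
two \emph{ranks}
\[
 \alpha(g)\in\{0,\dots,K\}\cup\{\infty\}\qquad\text{and}\qquad\beta(g)\in\{-1,\dots,K-1\}
\]
for some integer $K$. We write $\alpha(u,u']$ and $\beta(u,u']$ for the minimum rank in $(u,u']$, which
is $\infty$ for the empty set. With $B:=G^2+1$ and $B^{-\infty}:=0$, define the nondecreasing functions
\[
 \Psi(u):=\sum_{g\le u}G\cdot B^{K-\alpha(g)}\qquad\text{and}\qquad\Phi(u):=\sum_{g\le u}B^{K-\beta(g)}.
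\]
We place items of three classes $X,Y,Z$ on the line. An item at position $u$ has the weight
\begin{equation}\label{eq:weights}
 X:\ (\Psi(u),\,u),\qquad Y:\ (-\Psi(u)-\Phi(u),\,-u),\qquad Z:\ (\Phi(u),\,0).
\end{equation}
Items of the same class are comparable. We describe a triple of items by their positions $(x,y,z)$.

\begin{lemma}\label{lem:line}
A triple $(x,y,z)$ is admissible if and only if $x\le y$ and, in addition, $z\le y$ or
$\alpha(x,y]\le\beta(y,z]$.
\end{lemma}

\begin{proof}
The second coordinate requires $x\le y$. The first one requires $\Phi(z)-\Phi(y)\le\Psi(y)-\Psi(x)$,
which is then automatic for $z\le y$. For $z>y$ let $\mu:=\beta(y,z]$, so that
$B^{K-\mu}\le\Phi(z)-\Phi(y)\le G\cdot B^{K-\mu}$. If $\alpha(x,y]\le\mu$, then
$\Psi(y)-\Psi(x)\ge G\cdot B^{K-\mu}$. Otherwise $\Psi(y)-\Psi(x)\le G^2B^{K-\mu-1}<B^{K-\mu}$.
\end{proof}

In other words, a bin may take a $Z$-item to the right of $y$, but it has to pay by taking an $X$-item
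far enough to the left. A gap with $\beta=-1$ can never lie in $(y,z]$.

For a family of disjoint admissible triples and a gap $g$, let
\[
 \load(g):=\#\{y\ge g\}-\#\{x\ge g\}\qquad\text{and}\qquad\gain(g):=\#\{z\ge g\}-\#\{y\ge g\}.
\]
Since $x\le y$, the load is the number of triples with $g\in(x,y]$. The gain is the number of triples
with $g\in(y,z]$ minus the number with $g\in(z,y]$. Taking the same two differences over \emph{all}
items of the table defines the \emph{capacity} $\cp(g)$ and the \emph{demand} $\dem(g)$. A family of
$N-E$ triples misses $E$ items of each class, and hence
\begin{equation}\label{eq:prefix}
 \load(g)\le\cp(g)+E\qquad\text{and}\qquad\gain(g)\ge\dem(g)-E .
\end{equation}

It remains to choose the ranks. Consider a binary tree in which every inner node $v$ has a left
subtree $L_v$ and a right subtree $R_v$. Let $\ell(v)$ and $\rho(v)$ be the numbers of left turns and
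right turns on the path from the root to $v$. A \emph{tree block} is a stretch of consecutive gaps with
the following ranks.
\begin{itemize}
\item It starts with an \emph{entry gap} $e$ that has $(\alpha,\beta)=(1,-1)$.
\item The nodes of the tree follow in inorder, one gap per node. Node $v$ has
$(\alpha,\beta)=(\rho(v)+2,\ \rho(v))$.
\item If the line continues after the block, then the next gap has $\beta=-1$.
\end{itemize}
We identify nodes with their gaps. The subtree rooted at an inner node $v$ is an interval of gaps, and
we call the gap just before this interval $e(v)$. It is the last node at which the path to $v$ turns
right, or $e$ if there is no such node. In both cases $e(v)$ is not a leaf and
$\alpha(e(v))=\rho(v)+1$. The \emph{canonical triple} of $v$ is the triple $(x,y,z)$ with
\[
 (x,y]=\{e(v)\}\cup L_v\cup\{v\}\qquad\text{and}\qquad(y,z]=R_v .
\]
It is admissible, since $\beta(y,z]=\rho(v)+1$. Taken together, the canonical triples give each leaf
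$g$ a load of $\ell(g)$ and a gain of $\rho(g)$.

For example, the complete tree of depth two gives the following line, where a node is named by its
sequence of turns.
\[
\begin{array}{c|cccccccc}
 \text{gap}&1&2&3&4&5&6&7&8\\ \hline
 \text{node}&e&\mathrm{LL}&\mathrm L&\mathrm{LR}&\text{root}&\mathrm{RL}&\mathrm R&\mathrm{RR}\\
 \alpha&1&2&2&3&2&3&3&4\\
 \beta&-1&0&0&1&0&1&1&2
\end{array}
\]
The canonical triples are $(0,3,4)$, $(0,5,8)$ and $(4,7,8)$. Neither $(1,5,8)$ nor $(0,4,8)$ is
admissible. So a triple that gains on the whole right half has to put load on the whole left half.

Our main technical theorem holds for arbitrary admissible triples, canonical or not.

\begin{theorem}\label{thm:forcing}
For every tree block and every family of admissible triples, there is a leaf $g$ of the tree such that
\begin{enumerate}
\item[(A)] at least $\ell(g)$ triples have $g\in(x,y]$ and a node of the tree in $(y,z]$;
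\item[(B)] every triple with $g\in(y,z]$ has $y\ge e$ and $\alpha(x,y]=0$.
\end{enumerate}
\end{theorem}

We prove it in Section~\ref{sec:forcing}. The integrality gap is a quick consequence.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $h:=\log N+1$. The line consists of one tree block for the complete binary tree whose leaves have
depth $h$, and $K:=h+2$. Let $P$ consist of the $2^h-1$ canonical triples and the triple $(0,0,0)$, so
that $|P|=2N$. Each triple of $P$ offers one \emph{slot} to each class. In each class, sort the $2N$
slots by decreasing weight. For $j=1,\dots,N$, create one item at the position of slot number $2j$. This
is a $3$-table, and we apply Lemma~\ref{lem:encoding} to it.

The $j$th item of a class fits into slots $2j-1$ and $2j$. If we fill the slots in this way and buy
every triple of $P$ to an extent of $\frac12$, then every item is covered. Since no bin holds four
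items, $OPT_f=N$.

In each class, the number of items to the right of a gap differs by at most $\frac12$ from half the
number of slots there. So every leaf $g$ has
\[
 \cp(g)\le\tfrac12\ell(g)+1\qquad\text{and}\qquad\dem(g)\ge\tfrac12\rho(g)-1 .
\]
Take a packing into $N+D$ bins. It contains $N-E$ admissible triples with $E\le45D$. Let $g$ be the
leaf from Theorem~\ref{thm:forcing}. By (A) we have $\load(g)\ge\ell(g)$. No gap has $\alpha=0$, so (B)
gives $\gain(g)\le0$. Now \eqref{eq:prefix} shows that $\ell(g)\le2(E+1)$ and $\rho(g)\le2(E+1)$. Adding
up, $h\le4(E+1)$, and hence $D\ge(\log N-3)/180$.
\end{proof}

\section{Forcing an overloaded leaf}\label{sec:forcing}

We first show that any triple with a gain inside the tree is no better than a canonical one, unless
it reaches a gap with $\alpha=0$.

\begin{lemma}\label{lem:dominated}
Let $(x,y,z)$ be admissible and suppose that $(y,z]$ contains a node of the tree. Then $(y,z]$ consists
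of nodes of the tree. Moreover, either $\alpha(x,y]=0$, or there is an inner node $v$ with
$(y,z]\subseteq R_v$ and $L_v\subseteq(x,y]$.
\end{lemma}

\begin{proof}
The gaps on both sides of the tree have $\beta=-1$, which gives the first statement. Let $g\in(y,z]$ be
a node with the fewest right turns and put $\mu:=\rho(g)=\beta(y,z]$. By Lemma~\ref{lem:line}, some gap
$g'\in(x,y]$ has $\alpha(g')\le\mu$. If $\mu=0$, we are in the first case.

Otherwise, let $v$ be the last node at which the path to $g$ turns right. Then $g\in R_v$ and
$\rho(v)=\mu-1$. The interval $R_v$ is preceded by $v$. It is followed by an ancestor of $v$, or it ends
the tree. Neither $v$ nor any of its ancestors lies in $(y,z]$, since they have fewer than $\mu$ right
turns. As $(y,z]$ is an interval containing $g$, we obtain $(y,z]\subseteq R_v$, and in particular
$y\ge v$.

Every gap in the subtree rooted at $v$ has $\alpha\ge\rho(v)+2=\mu+1$. So $g'$ is not in this subtree.
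Since $g'\le y<g$, it lies to the left of the subtree. Therefore $(x,y]$ contains all gaps from $g'$ to
$v$, and these include $L_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
Consider the triples that have a node of the tree in $(y,z]$ and satisfy $\alpha(x,y]>0$. We
\emph{assign} each of them to one node $v$ as in Lemma~\ref{lem:dominated}. Now walk down from the root.
At an inner node, turn left if some triple is assigned to it, and turn right otherwise. Let $g$ be the
leaf that we reach.

If we turned left at $v$, then a triple assigned to $v$ has $g\in L_v\subseteq(x,y]$. Different nodes
contribute different triples, which proves (A).

Next, take a triple with $g\in(y,z]$. By Lemma~\ref{lem:dominated} it has $y\ge e$. If it were assigned
to a node $v$, then $g\in R_v$, so our walk would have turned right at $v$. This contradicts the rule of
the walk. Hence the triple is unassigned and $\alpha(x,y]=0$, which proves (B).
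\end{proof}

Let us say what the second size function is needed for. Its only purpose in \eqref{eq:weights} is to
forbid $x>y$. Without it, a triple could take $z$ to the left of $y$, across a gap of small
$\beta$-rank, and spend the room it saves on an $X$-item far to the right. Such triples carry negative
load, so the bound $\load(g)\ge\ell(g)$ is lost. We do not know how to exclude them with one size
function.

Pairwise conflicts do exclude them. Keep only the first sizes, and use the scores $-5,1,4$ for $Z,X,Y$
in Lemma~\ref{lem:encoding}. Give each $Z$-item the value $0$. At position $u$, give an $X$-item the
value $\frac{u+1}{2G+4}$ and a $Y$-item the value $1-\frac{u+1}{2G+4}$. Two items may not share a bin if
their values sum to more than $1$. The values increase with the sizes, and a triple from
$X\times Y\times Z$ is free of conflicts exactly if $x\le y$. The proofs of Lemma~\ref{lem:encoding},
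Theorem~\ref{thm:gap} and Lemma~\ref{lem:upper} go through unchanged. So one-dimensional instances with
three items per bin and such a threshold graph of conflicts also have a gap of $\Theta(\log OPT)$.

\section{Applying the tree to satisfiability}\label{sec:hardness}

We reduce from 3-SAT. Take a formula with $n$ variables and $m$ nonempty clauses, and let
$h:=\lceil\log(n+m)\rceil$. We will prove the following.

\begin{claim}\label{cl:reduction}
In polynomial time one can construct a $4$-table with classes of size $N\le\mathrm{poly}(n+m)$ such that
\begin{itemize}
\item if the formula is satisfiable, there are $N$ disjoint admissible tuples;
\item if there are $N-E$ disjoint admissible tuples with $E\le h/18$, the formula is satisfiable.
\end{itemize}
\end{claim}

Theorem~\ref{thm:hard} follows by Lemma~\ref{lem:encoding}. A satisfiable formula gives $OPT=N$, an
unsatisfiable one gives $OPT>N+h/(18C_4)$, and $h=\Omega(\log N)$.

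The plan is to let each variable put a load of almost $h$ on one of two stretches of the line, one for
each of its literals. A clause then needs a lot of free capacity on the stretch of one of its literals.

\paragraph{The line.}
We use the tree that is grown from the root until a node has $h$ left turns or $h$ right turns. These
nodes are the leaves. The tree has fewer than $4^h$ nodes. For each variable we append the following
gaps to the line, with $K:=h+2$.
\[
\begin{array}{c|ccccccc}
 &p&\text{positive run}&e&\text{tree}&q&\text{negative run}&r\\ \hline
 \alpha&0&\infty&1&\rho+2&2&\infty&\infty\\
 \beta&-1&1&-1&\rho&-1&1&2
\end{array}
\]
Here $p,e,q,r$ are single gaps, and $e$ and the tree form a tree block. If a literal occurs in $t$
clauses, then its \emph{run} has $t+1$ gaps. The $t$ positions between those gaps are the \emph{ports}
of the literal, one for each occurrence. For a port $u$, let $\kappa(u)\in\{1,\dots,m\}$ be the index of
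its clause. At all other positions $\kappa(u):=0$. A triple \emph{spans} a run if $(x,y]$ contains all
of its gaps.

With $G$ gaps in total, we set
\[
 U:=G+2h,\qquad J:=12mG^2U,\qquad W:=15mJ,\qquad H:=W+2m+2 .
\]
For the classes $X$ and $Y$ we subdivide each port $u$ into \emph{places} $(u,0),\dots,(u,W)$, which are
separated by $W$ \emph{notches}. Any other position $u$ has the single place $(u,0)$. Places are ordered
lexicographically. Load and capacity are defined for a notch as they are for a gap: we count the
$Y$-items to its right and subtract the $X$-items to its right. The first inequality in
\eqref{eq:prefix} then holds for notches as well.

\paragraph{The items.}
There is a fourth class $F$. Its items have a \emph{label} $c\in\{0,\dots,m\}$ and a bit $\delta$, and
we call those with $\delta=1$ \emph{jobs}. The weights are
\[
\begin{array}{ll}
 X\text{ at }(u,j):&\big((m+1)\Psi(u),\ \ Hu+j\big),\\[2pt]
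 Y\text{ at }(u,j):&\big(-(m+1)(\Psi(u)+\Phi(u))-\kappa(u),\ \ -Hu-j-2\kappa(u)\big),\\[2pt]
 Z\text{ at }u:&\big((m+1)\Phi(u),\ \ 0\big),\\[2pt]
 F\text{ with }(c,\delta):&(c,\ \ 2c+\delta).
\end{array}
\]
Since $\Phi$ is a strictly increasing integer function and $H>W+2m$, items of the same class are
comparable. A tuple with items at $(x,j_x)$, $(y,j_y)$, $z$ and an $F$-item $(c,\delta)$ is admissible
if and only if
\begin{align}
 (m+1)\big(\Psi(x)+\Phi(z)-\Psi(y)-\Phi(y)\big)+c-\kappa(y)&\le0,\label{eq:first}\\
 H(x-y)+j_x-j_y+2(c-\kappa(y))+\delta&\le0.\label{eq:second}
\end{align}
As $|c-\kappa(y)|\le m$, these inequalities imply that $(x,y,z)$ is admissible in the sense of
Lemma~\ref{lem:line}. Conversely, they hold if $(x,y,z)$ is admissible in that sense, $c=\kappa(y)$, and
either $x<y$ or $j_x+\delta\le j_y$.

We put $3U$ items of class $Y$ at every place, and $N$ is their total number. We choose $N$ items in each
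of $X$ and $Z$ so that the capacities and demands are
\[
 \cp(g)=\begin{cases}h&g\text{ a leaf or a notch},\\ U&g\text{ any other gap},\end{cases}
 \qquad
 \dem(g)=\begin{cases}\rho(g)&g\text{ a leaf},\\ h&g\text{ one of the gaps }r,\\ 0&g\text{ any other gap}.\end{cases}
\]
This determines the number of items everywhere. Each place gets at least $2U$ items of class $X$. At
each position, the number of $Z$-items is at least the number of $Y$-items minus $h$. Finally, there are
as many $F$-items with label $c$ as there are $Y$-items at positions with $\kappa=c$. For each $c\ge1$,
exactly $hW$ of them are jobs, and there are no jobs with label $0$. The table can be written down in
polynomial time.

\begin{lemma}
If the formula is satisfiable, then the items can be partitioned into admissible tuples.
\end{lemma}

\begin{proof}
Fix a satisfying assignment. We start with the following triples $(x,y,z)$, all of which are admissible
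by Lemma~\ref{lem:line}.
\begin{itemize}
\item For a true variable, take all canonical triples of its tree and $h$ copies of $(q-1,\,r-1,\,r)$.
\item For a false variable, take $h$ copies each of $(p-1,\,e,\,q-1)$ and $(e-1,\,q,\,r)$.
\end{itemize}
None of their positions is a port. For either truth value, the run of the false literal is spanned $h$
times, and the notches of the true literal carry no load. Every leaf $g$ has load at most $h$ and gain
at least $\rho(g)$. The gap $r$ has gain $h$, and no gap has negative gain or load above $U$.

Next, for each clause choose its port $u$ in the run of a true literal. For $j=1,\dots,W$, form $h$
tuples with the $X$-item at $(u,j-1)$, the $Y$-item at $(u,j)$, the $Z$-item at $u$, and a job of this
clause. These tuples are admissible, use up all jobs, and put load $h$ on each notch of $u$.

So far we have used at most $U$ items of each of $X$ and $Y$ per place. We have used at most $hW$ items
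of $Z$ per port and at most $U$ at any other position. So the required items exist. Moreover
$\load\le\cp$ on all gaps and notches, and $\gain\ge\dem$ on all gaps. This means that to the right of
any gap or notch, at least as many $Y$-items remain as $X$-items. To the right of any gap, at least as
many $Y$-items remain as $Z$-items. Matching the remaining items of the three classes in sorted order
therefore gives triples with $(x,j_x)\le(y,j_y)$ and $z\le y$.

Finally, give each triple that has no job an $F$-item with label $\kappa(y)$ and bit $0$. This uses
every $F$-item once, and all tuples are admissible.
\end{proof}

For the other direction, fix $N-E$ disjoint admissible tuples with $E\le h/18$. First we extract a truth
assignment.

\begin{lemma}\label{lem:variable}
For each variable, one of its two runs is spanned by at least $h-2E$ tuples.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:forcing} to the tree block of the variable, and let $g$ be the leaf. It has
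$\rho(g)=h$ or $\ell(g)=h$.

Suppose that $\rho(g)=h$. By \eqref{eq:prefix}, at least $h-E$ tuples have $g\in(y,z]$. By (B), each of
them has $e\le y<g$ and a gap with $\alpha=0$ in $(x,y]$. That gap is the gap $p$ of this or an earlier
variable. So all these tuples span the positive run.

Suppose that $\ell(g)=h$. By (A), there are $h$ tuples with $g\in(x,y]$ and $y<q$. Since
$\load(g)\le h+E$, at most $E$ tuples have both $x<e$ and $y\ge q$. On the other hand, at least $h-E$
tuples have $r\in(y,z]$. Each of them has $y\ge q$, because $\beta(q)=-1$. We distinguish two cases for
such a tuple.
\begin{itemize}
\item If $y<r-1$, then $(y,z]$ contains a gap of the negative run, and so $\alpha(x,y]\le1$. All gaps in
$(e,y]$ have $\alpha\ge2$, hence $x<e$. There are at most $E$ such tuples.
\item If $y=r-1$, then $\alpha(x,y]\le\beta(r)=2$. All gaps in $(q,y]$ have $\alpha=\infty$, hence $x<q$
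and the tuple spans the negative run.
\end{itemize}
So at least $h-2E$ tuples span the negative run.
\end{proof}

For each variable we pick a run as in Lemma~\ref{lem:variable} and declare its literal \emph{false}. To
see that all clauses are satisfied, we need most jobs to be at ports of their own clause. Call a tuple
\emph{regular} if $x=y=z$ and $c=\kappa(y)$. The point of the next bound is that it does not depend on
$W$.

\begin{lemma}\label{lem:regular}
The number of irregular tuples is at most $J-E$.
\end{lemma}

\begin{proof}
Every gap has load at most $U+E\le2U$, so at most $2GU$ tuples have $x<y$. By Lemma~\ref{lem:line}, these
include all tuples with $z>y$. Since $\gain(g)\ge-E$, each gap $g$ lies in $(z,y]$ for at most $2GU+E$
tuples. Hence at most $3G^2U$ tuples have $z<y$. Altogether, $x=y=z$ fails for at most $5G^2U$ tuples.

The other tuples satisfy $c\le\kappa(y)$ by \eqref{eq:first}. Pair the $E$ unused $Y$-items arbitrarily
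with the $E$ unused $F$-items. By the choice of the labels, $\kappa(y)-c$ sums to zero over these pairs
and all tuples. Each term is at least $-m$. So at most $m(5G^2U+E)$ tuples have $x=y=z$ and
$c<\kappa(y)$. The number of irregular tuples plus $E$ is thus at most $(m+1)(5G^2U+E)\le J$.
\end{proof}

\begin{lemma}\label{lem:port}
At a port of a false literal, at most $3EW+2mJ$ regular tuples contain a job.
\end{lemma}

\begin{proof}
Let $u$ be the port and let $t$ be the number in question. By \eqref{eq:prefix}, the loads on the $W$
notches of $u$ sum to at most $W(h+E)$. We go through the contributions of the tuples to this sum.

A tuple that spans the run contributes $W$. A tuple can make a negative contribution only if $x=y=u$,
and in that case its contribution is $j_y-j_x$. By \eqref{eq:second}, this is at least $\delta$ for a
regular tuple and at least $-2m$ for any tuple. With Lemma~\ref{lem:regular} we obtain
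\[
 W(h-2E)+t-2mJ\le W(h+E),
\]
which rearranges to the claim.
\end{proof}

Now suppose that some clause has only false literals. By Lemma~\ref{lem:regular}, all but $J$ of its
$hW$ jobs are in regular tuples. These tuples are located at the at most three ports of the clause.
Lemma~\ref{lem:port} and $E\le h/18$ give
\[
 hW-J\le 9EW+6mJ\le\tfrac12hW+6mJ .
\]
Thus $W\le hW\le14mJ$, which contradicts $W=15mJ$. So the assignment satisfies the formula, and
Claim~\ref{cl:reduction} is proved.

\section*{Appendix A}

We recall the argument behind Lemma~\ref{lem:upper}. It uses only that a pattern has at most $k$ items
and stays feasible when an item is replaced by a smaller one.

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Suppose that $t$ items are left. Initially $t\le k\cdot OPT_f$. Sort the items from largest to smallest,
which is possible since the instance is ordered, and cut the list into groups of $2k$ consecutive items.
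The last group may be shorter. Give each item of the first group a bin of its own. In every other group,
round all items up to the largest item of that group.

A rounded item is no larger than the original item $2k$ places earlier in the list. Hence the LP value
has not increased. There are now at most $\frac{t}{2k}$ item types. For fixed $k$ the LP has
polynomially many variables, so we can compute a basic optimal solution $\lambda$. It has at most
$\frac t{2k}$ nonzero entries. We buy $\lfloor\lambda_p\rfloor$ copies of each pattern $p$ and fill them
with items.

The items that remain are covered by the fractional parts of $\lambda$. So there are at most
$k\cdot\frac t{2k}=\frac t2$ of them, and their LP value is at most
$\sum_p(\lambda_p-\lfloor\lambda_p\rfloor)$. We repeat with these items. There are at most
$\log(2k\cdot OPT_f)$ rounds, and each one adds at most $2k$ bins beyond the LP value.
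\end{proof}

\end{document}
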